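# Change points under subordinated long memory: the i.i.d. rates are attainable unless the noise is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a level shift of height $h$ in noise $G(\xi_t)$, where $\xi$ is Gaussian with correlations of order $k^{-D}$, $0<D<1$. For Hermite rank one, the known procedures detect shifts of order $n^{-D/2}$ and locate them with error of order $|h|^{-2/D}$. We prove that, for every measurable $G$ that is not affine, the rates $n^{-1/2}$ and $h^{-2}$ of independent data are attainable. A single procedure attains them without knowing $G$, $D$, the Hermite rank or $h$. Its limit laws are the classical Brownian ones, so tests and confidence intervals need no nuisance parameters. For smooth increasing $G$ we find the exact asymptotic minimax risk, and the procedure comes arbitrarily close to it. For affine $G$ the slow rates are optimal.

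## 1. Introduction

We observe
$$X_t=Y_t+h\,1\{t>k_0\},\qquad Y_t=G(\xi_t),\qquad 1\le t\le n,$$
where $h=h_n\to0$ and $k_0/n\to\tau\in(0,1)$. The function $G:\mathbb R\to\mathbb R$ is measurable, and no moments are assumed. The process $(\xi_t)_{t\in\mathbb Z}$ is stationary Gaussian with mean 0, variance 1 and correlations $\rho(k)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ikx}f(x)\,dx$. Throughout we assume:

**(A)** $\rho(k)=k^{-D}L(k)$ for large $k$, with $0<D<1$ and $L>0$ slowly varying. Also $\sum_k|\rho(k+1)-\rho(k)|<\infty$ and $\inf f>0$. If $1/D$ is an integer, $L$ has a finite positive limit.

For the lower bounds only, we also assume:

**(B)** $f(x)\ge c|x|^{D-1}L(1/|x|)$ near $0$, for some $c>0$.

Both conditions hold for long-memory fractional Gaussian noise and invertible FARIMA processes.

### Previous results

Let $r$ be the Hermite rank of the class $\{1\{G\le y\}:y\in\mathbb R\}$, with $rD<1$. We ignore slowly varying factors here.

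* Betken [3] proved that the Wilcoxon estimator of $k_0$ has error $O_P(|h|^{-2/(rD)})$ when $|h|\gg n^{-rD/2}$. For $r=1$ she found its limit law, a functional of fractional Brownian motion. Horváth and Kokoszka [8] had treated the CUSUM estimator for Gaussian noise, and Ben Hariz and Wylie [1] gave CUSUM rates for more general noise.
* Tests have been analysed at shifts of order $n^{-rD/2}$. See Dehling, Rooch and Taqqu [6] for the Wilcoxon test and its comparison with CUSUM, Tewes [15] for Kolmogorov–Smirnov and Cramér–von Mises tests, and Betken and Wendler [4] for general rank tests.

These papers compare procedures mainly through constants, as does Beran's work [2] on M-estimators of location. A fixed score has short memory if its Hermite rank happens to exceed $1/D$ [5], but this depends on the unknown $G$. I know of no earlier procedure that attains the i.i.d. rates for unknown $G$, and of no minimax result for this problem with non-Gaussian subordinated noise.

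### What is new

| | detectable shift | localization error | limit laws |
|---|---|---|---|
| Wilcoxon [3, 6] | $n^{-rD/2}$ | $\lvert h\rvert^{-2/(rD)}$ | depend on $r$ and $D$ |
| This paper, every non-affine $G$ | $n^{-1/2}$ | $h^{-2}$ | Brownian, pivotal |

For example, with Student-$t$ marginals and Hurst index $0.9$, the error falls from $|h|^{-10}$ to $h^{-2}$.

The mechanism is easiest to see when $G$ is known, smooth and increasing. Put $v=1/G'$ and consider the observable score
$$v(\xi_t)(\xi_t-\xi_{t-1})-(1-\rho(1))\,v'(\xi_t).$$
Its mean stays zero when any constant is added to $\xi$. It therefore ignores the slow wandering of $\xi$, and it has short memory. When $h$ is added to $Y$, however, its mean moves with derivative
$$(1-\rho(1))\,Ev'(\xi_0)^2+\tfrac12E(v(\xi_0)-v(\xi_1))^2,$$
which is positive unless $G$ is affine. The main work is to show that such a score exists for every non-affine measurable $G$, and that it can be learned accurately enough from the data.

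## 2. Results

### 2.1 The information in a shift

Let $Q=\lfloor1/D\rfloor$. Thus $\sum_k|\rho(k)|^q=\infty$ exactly when $q\le Q$. Let $\mathcal L_p$ be the space of square-integrable functions of $(\xi_{-p},\dots,\xi_0)$. For $g\in\mathcal L_p$, let $g_t$ be its time shift, and put
$$a_g(x)=E\,g(\xi_{-p}+x,\dots,\xi_0+x),\qquad A_q(g)=a_g^{(q)}(0)/q!.$$
Differentiating the Gaussian density shows that $a_g$ is smooth and that $A_q$ is continuous on $\mathcal L_p$. A Wick product ${:}\xi_{t_1}\cdots\xi_{t_q}{:}$ has $a(x)=x^q$. Hence $A_q(g)$ is the sum of the coefficients in the $q$-th chaos component of $g$.

Call $g$ **short** if $A_0(g)=\dots=A_Q(g)=0$. With $H_q$ the Hermite polynomials, every $g\in\mathcal L_p$ decomposes as
$$g=Eg+\sum_{q=1}^QA_q(g)H_q(\xi_0)+g^\circ,\qquad g^\circ\text{ short}.\tag{1}$$
By Lemma 2 below, $\sigma^2(g):=\sum_k\operatorname{Cov}(g^\circ_0,g^\circ_k)$ converges absolutely.

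Let $\mathcal T$ be the algebra of real trigonometric polynomials with rational frequencies in finitely many of the variables $y_0,y_{-1},\dots$. We also write $\psi$ for the random variable $\psi(Y_0,Y_{-1},\dots)$. Define
$$\dot\psi(y)=\frac{d}{dh}\psi(y_0+h,y_{-1}+h,\dots)\Big|_{h=0},\qquad \Lambda(\psi)=E\dot\psi,$$
and
$$I=\sup\big\{2\Lambda(\psi)-\sigma^2(\psi):\ \psi\in\mathcal T,\ A_1(\psi)=\dots=A_Q(\psi)=0\big\}\in[0,\infty].$$

**Theorem 1 (dichotomy).** $I=0$ if and only if $G$ equals a non-constant affine function almost everywhere.

### 2.2 The procedure

List the functions $\cos(\nu\cdot y)$ and $\sin(\nu\cdot y)$, for finitely supported rational $\nu$, as $\psi_1,\psi_2,\dots$. Allowing repetitions, arrange that $\psi_i$ involves only $y_0,\dots,y_{-i}$ and has $\|\nu\|_1\le i$. Let $\Psi=(2^{-i}\psi_i)_{i\ge1}$, a map into $\ell^2$. Put $\Psi_t=\Psi(X_t,X_{t-1},\dots)$, with $X_t=0$ for $t\le0$, and define $\dot\Psi_t$ likewise.

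Let
$$b=\lfloor n^{3/4}\rfloor,\qquad N=\Big\lfloor \frac{n}{2b\log\log n}\Big\rfloor,\qquad T=2bN.$$
Split $\{1,\dots,T\}$ into consecutive blocks $B_1,\dots,B_N$ of length $2b$. Let $w_t=1$ on the first half of each block and $w_t=-1$ on the second half. Fix $\lambda>0$ and define
$$\Delta_j=\frac1{\sqrt{2b}}\sum_{t\in B_j}w_t\Psi_t,\qquad \hat V=\frac1N\sum_{j}\Delta_j\otimes\Delta_j,\qquad \hat\Lambda=\frac1T\sum_{t\le T}\dot\Psi_t,$$
$$\hat\theta=(\hat V+\lambda)^{-1}\hat\Lambda,\qquad U_t=\langle\hat\theta,\Psi_t\rangle+\sqrt\lambda\,\varepsilon_t,\qquad\hat\sigma^2=\langle\hat V\hat\theta,\hat\theta\rangle+\lambda .$$
The $\varepsilon_t$ are auxiliary independent $N(0,1)$ variables. Their only role is to exclude a zero limiting variance. The construction resembles a regularized kernel Fisher discriminant [7], and narrow-band regression in fractional cointegration [13].

We now treat $U_1,\dots,U_n$ as if they were independent. Put
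$$W_n=\frac1{\hat\sigma\sqrt n}\max_{1\le k<n}\Big|\sum_{t\le k}(U_t-\bar U)\Big|,$$
and let $\tilde k$ be a maximizer. Let $\hat\mu_1$ and $\hat\mu_2$ be the averages of $U_t$ over $t\le\tilde k$ and $t>\tilde k$. Put $\hat d=\hat\mu_2-\hat\mu_1$, $\hat m=\hat\sigma^2/\hat d^2$ and
$$M(k)=-\frac{\hat d}{\hat\sigma^2}\sum_{t\le k}\Big(U_t-\frac{\hat\mu_1+\hat\mu_2}2\Big),\qquad \hat k=\operatorname*{argmax}_{1\le k\le n}M(k),\qquad k^*=\frac{\sum_kk\,e^{M(k)}}{\sum_ke^{M(k)}}.$$

Let $B^0$ be a Brownian bridge and $B$ a two-sided Brownian motion. Define
$$\mathcal Z(u)=e^{B(u)-|u|/2},\qquad \hat u=\operatorname{argmax}\mathcal Z,\qquad u^*=\frac{\int u\,\mathcal Z(u)\,du}{\int\mathcal Z(u)\,du}.$$
These are the classical change-point limits [9]. Rubin and Song [14] proved that $E(u^*)^2=16\zeta(3)$.

**Theorem 2 (adaptive inference at the i.i.d. rates).** Let $G$ be any measurable function. There are finite constants $J_\lambda\in[0,I]$, with $J_\lambda\to I$ as $\lambda\downarrow0$, such that the following hold for every $\lambda>0$.

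(a) If $\sqrt n\,h\to c\in\mathbb R$, then
$$W_n\Rightarrow\sup_{0\le s\le1}\Big|B^0(s)-c\sqrt{J_\lambda}\,\min\{s(1-\tau),\tau(1-s)\}\Big|.$$
In particular, the null limit is the Kolmogorov law.

(b) Suppose $G$ is not a.e. affine. Then $J_\lambda>0$. If $h\to0$ and $nh^2\to\infty$, then $W_n\to\infty$ and $\hat mJ_\lambda h^2\to1$ in probability, and
$$J_\lambda h^2(\hat k-k_0)\Rightarrow\hat u,\qquad J_\lambda h^2(k^*-k_0)\Rightarrow u^*.$$

Consequently, in case (b), if $P(|\hat u|\le c_\alpha)=1-\alpha$, then $\hat k\pm c_\alpha\hat m$ is a confidence interval of asymptotic level $1-\alpha$.

### 2.3 Optimality

**Theorem 3.** Assume also (B).

(a) Suppose $G'>0$, and $v=1/G'$ is non-constant, bounded and has three bounded derivatives. Let $f_v$ be the spectral density of $v(\xi_t)$, normalized like $f$. Then
$$I=E\,v'(\xi_0)^2+\frac1{2\pi}\int_{-\pi}^\pi\frac{f_v(x)}{f(x)}\,dx\in(0,\infty).\tag{2}$$
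If $nh^2\to0$, no test has asymptotic power above its size. If $h\to0$ and $nh^2\to\infty$, then for $0<\tau_0<1/2$,
$$\lim_{R\to\infty}\ \liminf_{n\to\infty}\ \inf_{\bar k}\ \max_{\tau_0n\le k_0\le(1-\tau_0)n}E\min\big\{(Ih^2(\bar k-k_0))^2,R\big\}=16\zeta(3),\tag{3}$$
and the same holds with $\limsup$. The infimum is over all estimators, including those that know $G$, $\rho$ and $h$. The corresponding risk of $k^*$ is $16\zeta(3)(I/J_\lambda)^2$.

(b) Suppose $G$ is non-constant and affine. If $h^2/\rho(n)\to0$, no test has asymptotic power above its size. If $\rho(m_n)\sim h^2$ with $m_n\to\infty$ and $m_n=o(n)$, no estimator has error $o_P(m_n)$ uniformly over the above range of $k_0$.

Part (a) covers logistic and Student marginals. Part (b) is a standard two-point bound, included to complete the picture. Its $m_n$ is the rate in [3], so in the setting of [3] that rate is optimal exactly when $G$ is affine.

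**Scope.** The results are asymptotic for fixed $G$ and $\rho$, and the tuning sequences are chosen for the proofs. Subordination is used essentially, and nothing is claimed for non-Gaussian linear processes. For irregular $G$, such as that of the Pareto law, we prove that $h^{-2}$ is attainable but do not exclude faster rates.

## 3. Proof of Theorem 1

If $G(x)=\alpha x+\beta$ with $\alpha\ne0$, then $A_1=\alpha\Lambda$ on $\mathcal T$, so $I=0$.

Conversely, suppose $I=0$. Rescaling $\psi$ shows that $\Lambda$ vanishes on $\bigcap_{q=1}^Q\ker A_q$. Also $\Lambda\neq0$, because $\Lambda(e^{isy_0})=is\,Ee^{isY_0}\ne0$ for small rational $s\neq0$. (We extend the functionals complex-linearly.) Hence
$$\Lambda=\sum_{q=1}^Jc_qA_q\quad\text{on }\mathcal T,\qquad c_J\ne0,\tag{4}$$
with $1\le J\le Q$. Choose $J$ minimal. We show that $J=1$, and then that $G$ is affine.

Work in the ring $\mathbb R[[x]][\epsilon]/(\epsilon^2)$, with coefficientwise convergence and $\partial=d/dx$. To $\psi\in\mathcal T$ attach the Taylor series $\mathbf a_\psi=a_\psi+\epsilon a_{\dot\psi}$. Let $\mathcal B$ be the closure of the linear space $\{\mathbf a_\psi:\psi\in\mathcal T\}$.

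**Lemma 1.** If $\mathbf a,\mathbf b\in\mathcal B$ and $0\le q\le Q$, then $\partial^q\mathbf a\cdot\partial^q\mathbf b\in\mathcal B$.

*Proof.* Let $g,\tilde g\in\mathcal L_p$ be bounded. Let $\Xi,\tilde\Xi$ be jointly Gaussian copies of $(\xi_{-p},\dots,\xi_0)$ with cross-covariance matrix $C$. The function
$$\Phi(C,x_1,x_2)=E\,g(\Xi+x_1\mathbf 1)\,\tilde g(\tilde\Xi+x_2\mathbf 1)$$
is smooth for $C$ near $0$, since the joint density is nonsingular. The heat equation for the Gaussian density gives $\partial_t\Phi=\partial_{x_1}\partial_{x_2}\Phi$ along $C=t\mathbf 1\mathbf 1^\top$.

Two windows of $\xi$ at distance $k$ have cross-covariance
$$C_k=\rho(k)\mathbf 1\mathbf 1^\top+O\Big(\sum_{|j|\le p}|\rho(k+j+1)-\rho(k+j)|\Big).$$
The error is summable in $k$, and so is $|\rho(k)|^{Q+1}$. Taylor's formula, applied to each $x$-derivative of $\Phi(C,x,x)$, therefore gives
$$a_{g\tilde g_{-k}}=\sum_{q=0}^Q\frac{\rho(k)^q}{q!}\,\partial^qa_g\,\partial^qa_{\tilde g}+\mathrm{err}_k,$$
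where every Taylor coefficient of $\mathrm{err}_k$ is summable in $k$. By the Leibniz rule for $\psi\mapsto\dot\psi$, it follows that for $\psi,\chi\in\mathcal T$,
$$\mathbf a_{\psi\chi_{-k}}=\sum_{q=0}^Q\frac{\rho(k)^q}{q!}\,\partial^q\mathbf a_\psi\,\partial^q\mathbf a_\chi+\mathbf{err}_k,\tag{5}$$
again with coefficientwise summable error. The left side lies in $\mathcal B$.

Now use induction on $q$. Subtract from (5) the terms of order below $q$, which lie in $\mathcal B$. Sum over $1\le k\le K$ and divide by $\sum_{k\le K}\rho(k)^q$, which tends to infinity. The error terms vanish in the limit. So do the terms of higher order, because $\rho(k)$ is eventually positive and tends to zero. Thus $\partial^q\mathbf a_\psi\,\partial^q\mathbf a_\chi\in\mathcal B$. The general case follows by continuity. ∎

**The case $J\ge2$ is impossible.** Let $[x^q]a$ denote the coefficient of $x^q$ in $a$. By (4), the continuous functional
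$$\mathcal F(a+\epsilon\tilde a)=\tilde a(0)-\sum_{q=1}^Jc_q[x^q]a$$
vanishes on $\mathcal B$. Define the *order* of $a+\epsilon\tilde a$ to be the order of vanishing of $a$ at $0$.

By minimality of $J$, the functional $A_J$ is not in the span of $A_1,\dots,A_{J-1}$. Since $\mathcal T$ contains the constants, some $\mathbf a\in\mathcal B$ has order exactly $J$. By Lemma 1, $\mathbf b=(\partial\mathbf a)^2\in\mathcal B$, and it has order $2J-2$. By Lemma 1 again,
$$\mathbf c=\partial^{J-1}\mathbf a\cdot\partial^{J-1}\mathbf b\in\mathcal B.$$
The two factors have orders $1$ and $J-1$, so $\mathbf c$ has order exactly $J$. Both orders are positive, so the $\epsilon$-part of $\mathbf c$ vanishes at $x=0$. Hence $\mathcal F(\mathbf c)\neq0$, a contradiction.

**The case $J=1$.** Now $\Lambda=cA_1$ with $c\ne0$. Fix a small rational $s\ne0$ and put $\beta_q=E[e^{isG(\xi_0)}H_q(\xi_0)]$. Then $\beta_0\neq0$ and $|\beta_q|\le\sqrt{q!}$. For $\psi=e^{is(y_0+y_{-k})}$, Mehler's formula gives
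$$\Lambda(\psi)=2is\sum_{q\ge0}\frac{\rho(k)^q}{q!}\beta_q^2,\qquad A_1(\psi)=2\sum_{q\ge0}\frac{\rho(k)^q}{q!}\beta_q\beta_{q+1}.$$
These power series in $\rho(k)$ converge in the open unit disc, and the nonzero values $\rho(k)$ accumulate at $0$. Comparing coefficients gives $is\beta_q^2=c\beta_q\beta_{q+1}$ for every $q$. By induction, $\beta_q=(is/c)^q\beta_0$.

These are the Hermite coefficients of a constant multiple of $e^{isx/c}$. Thus $e^{is(G(x)-x/c)}$ is a.e. constant for every small rational $s$. It follows that $G(x)-x/c$ is a.e. constant. ∎

## 4. Short functions

We write $C_p$ for constants bounded by $C(1+p)^C$, where $C$ depends only on $\rho$.

Realize $\xi_t$ as the first-chaos variable of $e_t=e^{itx}$ in the real Hilbert space $\mathfrak H\subset L^2(f\,dx/2\pi)$ that these vectors span. Let $\nabla$ be the Malliavin derivative, $\delta$ its adjoint, and $\|V\|_{k,\beta}=\sum_{l\le k}\|\nabla^lV\|_\beta$. We use three standard facts, for $\beta\in\{2,4\}$; see [11, 12].

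* **(M1)** $\|\delta^ku\|_\beta\le C\|u\|_{k,\beta}$ (Meyer's inequality).
* **(M2)** If $g\in L^\beta$ has no chaos component of order below $k$, then $g=\delta^ku$ with $u$ symmetric and $\|u\|_{k,\beta}\le C\|g\|_\beta$. Here $u=\nabla^k\tilde g$, where $\tilde g$ is obtained by multiplying the $q$-th chaos component of $g$ by $(q-k)!/q!$. The bound follows from Meyer's inequalities and multiplier theorem.
* **(M3)** For such $u$ and polynomial $F$, $\ F\,\delta^ku=\sum_a\binom ka\delta^{k-a}\langle\nabla^aF,u\rangle$.

For random scalars $V_t$ and deterministic $x_t\in\mathfrak H^{\otimes k}$,
$$\Big\|\delta^k\sum_tV_tx_t\Big\|_\beta^2\le C\max_t\|V_t\|_{k,\beta}^2\sum_{s,t}|\langle x_s,x_t\rangle|.\tag{6}$$
To see this, apply (M1), expand the squared Hilbert norm of $\sum_t\nabla^lV_t\otimes x_t$, and use Minkowski's inequality in $L^{\beta/2}$. This method follows Nourdin and Nualart [11].

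Since $\inf f>0$, the Gram matrix of the $e_t$ is bounded below. So for $g\in\mathcal L_p$ and $k\le Q+1$, (M2) takes the form
$$g=\sum_{\alpha\in\{-p,\dots,0\}^k}\delta^k(v_\alpha\,e_{\alpha_1}\otimes\dots\otimes e_{\alpha_k}),\qquad\sum_\alpha\|v_\alpha\|_{k,\beta}\le C_p\|g\|_\beta.\tag{7}$$

Write a short $g\in\mathcal L_p$ as $g^{\rm lo}+g^{\rm hi}$, where $g^{\rm hi}$ collects the chaos components of order above $Q$. By hypercontractivity, $\|g^{\rm hi}\|_\beta\le C\|g\|_\beta$. In each chaos component of $g^{\rm lo}$, the coefficients sum to zero. By telescoping, $g^{\rm lo}$ is therefore a linear combination of terms
$${:}(\xi_{t_1}-\xi_{t_1-1})\xi_{t_2}\cdots\xi_{t_q}{:}\ =\ \delta\big({:}\xi_{t_2}\cdots\xi_{t_q}{:}\,(e_{t_1}-e_{t_1-1})\big),\qquad1\le q\le Q.\tag{8}$$
The sum of the absolute coefficients is at most $C_p\|g\|_2$.

**Lemma 2.** Let $g\in\mathcal L_p$ be short. Its autocovariances are absolutely summable. Moreover, let $c_t=c_{t,n}$ be weights with $|c_t|\le1$, at most $n$ of them nonzero. Then:

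(a) $\|\sum_tc_tg_t\|_\beta\le C_p\|g\|_\beta\sqrt n$ for $\beta=2,4$.

(b) If the variance of $n^{-1/2}\sum_tc_tg_t$ tends to $s^2$, then this variable converges in law to $N(0,s^2)$.

*Proof.* Let $\varrho_k$ be the largest canonical correlation between two windows at lag $k$. Then $\varrho_k\le C_p\max_{|j|\le p}|\rho(k+j)|$, and the chaos expansion gives $|Eg^{\rm hi}_0g^{\rm hi}_k|\le\varrho_k^{Q+1}\|g\|_2^2$. For the terms (8), each product in Wick's formula contains an increment of $\rho$. This proves summability.

For (a), apply (6) to (8), and to the representation (7) of $g^{\rm hi}$ with $k=Q+1$.

For (b), part (a) with $\beta=2$ reduces us to finitely many chaoses. Pass to a subsequence along which the variance of each converges. By the fourth moment theorem and the Peccati–Tudor theorem [12, Chapters 5–6], it suffices to show that in each chaos $q$ the contractions of orders $1\le a<q$ tend to zero.

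A squared contraction norm is bounded by finitely many sums of the form $Cn^{-2}\sum_{t_1,\dots,t_4}$ of a product of absolute covariances. The factors are the edges of a four-cycle on $t_1,\dots,t_4$ whose sides have multiplicities $a,q-a,a,q-a$. Each factor is at most a constant times $\bar\rho(k)=(1+|k|)^{-D'}$ at the relevant lag $k$, where $1/(Q+1)<D'<D$.

If $q>Q$, then $\sum\bar\rho^{\,q}<\infty$. By Hölder's inequality, the sum over one vertex is $O(1)$. The sums over its two neighbours are $o(n^{1-a/q})$ and $o(n^{a/q})$, and the last vertex contributes $n$. The total is $o(n^2)$.

If $q\le Q$, then by (8) each vertex meets an edge with summable weight. If these edges connect all four vertices, the total is $O(n)$. Otherwise they form two pairs, joined by some other edge. The total is then at most $C\sum_{s,t}\bar\rho(s-t)=o(n^2)$, where $s,t$ range over the support of the weights. ∎

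We will also use Móricz's maximal inequality [10]. If every sum of $x$ consecutive terms has $L^4$ norm at most $K\sqrt x$, then the maximum of the first $x$ absolute partial sums has $L^4$ norm at most $CK\sqrt x$.

## 5. Learning the score

The difficulty is that the long-memory components must be cancelled at scale $n$, although they are estimated at the much smaller scale $b$.

### 5.1 Block estimates

Put
$$[g]_j=\frac1{\sqrt{2b}}\sum_{t\in B_j}w_tg_t,\qquad Z_{q,j}=[H_q(\xi_0)]_j,\qquad z_q^2=EZ_{q,j}^2,$$
$$s_q(x)^2=\sum_{|k|<x}|\rho(k)|^q,\qquad\omega_q=\frac{s_q(T)}{s_q(b)},\qquad\kappa=\frac{\rho(T)}{\rho(b)}=n^{-D/4+o(1)},\qquad\eta_n=(\log n)^{-1/2}.$$
By Karamata's theorem, $s_q(x)^2\asymp x\rho(x)^q$ for $0\le q\le Q$, with an extra factor $\log x$ when $qD=1$. Also $s_{Q+1}\asymp1$.

For $1\le q\le Q$, the variance $V(x)$ of $\sum_{t\le x}H_q(\xi_t)$ has order $xs_q(x)^2$ and is regularly varying with index $2-qD<2$. Since $z_q^2=(4V(b)-V(2b))/(2b)$, we obtain
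$$z_q\asymp s_q(b),\qquad\omega_q^2\asymp N\kappa^q,\qquad\frac{\omega_q}{z_q}=O(\eta_n),\qquad\frac{z_k}{z_q}=O(\kappa^{(k-q)/2})\quad(q<k\le Q).\tag{9}$$
For the third relation, note that $s_q(T)/s_q(b)^2$ equals $n^{-(1-qD)/4+o(1)}$ if $qD<1$, and has order $\eta_n$ if $qD=1$. The fourth uses $\rho(b)=n^{-3D/4+o(1)}$.

**Lemma 3.** Let $1\le q,k\le Q$.

(a) $(Nz_qz_k)^{-1}\sum_jZ_{q,j}Z_{k,j}$ is $1+o_P(1)$ if $q=k$, and $O_P(\kappa^{|k-q|/2})$ otherwise.

(b) For short $g\in\mathcal L_p$,
$$\frac{\omega_q}{z_q}\Big\|\frac1N\sum_jZ_{q,j}[g]_j\Big\|_2\le C_p\|g\|_4\,\eta_n.$$

(c) For short $g\in\mathcal L_p\cap L^4$, $\ N^{-1}\sum_j[g]_j^2\to\sigma^2(g)$ in $L^1$.

*Proof.* Let $0\le a\le q$, let $t_1,\dots,t_a$ lie within distance $p$ of $B_j$, and put $c_i=\prod_{l\le a}|\rho(i-t_l)|$. Then
$$\|\langle\nabla^aZ_{q,j},e_{t_1}\otimes\dots\otimes e_{t_a}\rangle\|_2^2\le\frac Cb\sum_{i,i'\in B_j}c_ic_{i'}|\rho(i-i')|^{q-a}\le\frac{C_p}b\,s_q(b)^2s_a(b)^2,\tag{10}$$
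by Hölder's inequality, first in $i'$ and then in $i$. The variable lies in a fixed chaos, so the same bound holds for each norm $\|\cdot\|_{k,4}$.

Now let $g$ have the form (7), with $q\le k\le Q+1$. Apply (M3) to each product $Z_{q,j}g_t$. This gives
$$\frac1N\sum_jZ_{q,j}[g]_j=\sum_{a=0}^q\mathcal E_a,$$
where $\mathcal E_a$ collects the terms containing $\nabla^aZ_{q,j}$. Thus $\mathcal E_a$ is $(N\sqrt{2b})^{-1}$ times a $(k-a)$-fold divergence of a sum over $t\le T$. Bound it by (6) with $\beta=2$, using (10) and Hölder's inequality for the coefficients. The double sum in (6) is at most $Ts_{k-a}(T)^2$. Hence
$$\|\mathcal E_a\|_2^2\le C_p\|g\|_4^2\ \frac{s_q(b)^2\,s_a(b)^2\,s_{k-a}(T)^2}{T}.\tag{11}$$

(a) Take $g=H_k(\xi_0)=\delta^k(e_0^{\otimes k})$ with $k\ge q$. Then (11) gives $\|\mathcal E_a\|_2^2\le Cz_q^2z_k^2\kappa^{k-a}$. (If $s_a^2s_{k-a}^2$ contains a logarithm, so does $z_k^2$.) This proves the claim for $k>q$. For $k=q$, the term $\mathcal E_q$ is deterministic and the other terms are centred. So $\mathcal E_q=z_q^2$, and the claim follows.

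(b) Normalize $\|g\|_4=1$. For $g^{\rm hi}$, take $k=Q+1$. By (9) and (11),
$$\frac{\omega_q^2}{z_q^2}\|\mathcal E_0\|_2^2\le C_p\kappa^q,\qquad\frac{\omega_q^2}{z_q^2}\|\mathcal E_a\|_2^2\le C_p\,\kappa^{q-a}\,T\rho(T)^{Q+1}\log^2n\quad(1\le a\le q).$$
Both bounds decay like a power of $n$, since $(Q+1)D>1$.

For a term (8), apply (M3) with $k=1$. By (6), the term with no derivative on $Z_{q,j}$ has norm at most $Cz_q/\sqrt N$. For the other term, bounded variation of $\rho$ gives
$$\|\langle\nabla Z_{q,j},e_t-e_{t-1}\rangle\|_4\le Cb^{-1/2}.$$
Its norm is therefore at most $CT/(Nb)=2C$. After multiplication by $\omega_q/z_q$, the two terms are $O(\kappa^{q/2})$ and $O(\eta_n)$.

(c) For any sequences $j_n\ne j_n'$, Lemma 2 shows that $([g]_{j_n},[g]_{j'_n})$ converges to a pair of independent $N(0,\sigma^2(g))$ variables. Hence, for fixed $R$, the covariances of the variables $\min([g]_j^2,R)$ tend to zero uniformly over distinct indices. Their average therefore has vanishing variance. The fourth moment bound removes the truncation. ∎

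### 5.2 Convergence of $\hat\theta$

Apply (1) to each coordinate of $\Psi$:
$$\Psi(Y_t,Y_{t-1},\dots)=E\Psi+\sum_{q=1}^QH_q(\xi_t)A_q+\mathbf r_t.\tag{12}$$
From now on, $A_q$ and $\Lambda$ also denote the vectors in $\ell^2$ obtained by applying these functionals coordinatewise. Let $\Sigma$ be the long-run covariance operator of $\mathbf r_t$. Since $\sum_i2^{-i}C_i<\infty$, the norm bounds of Lemmas 2 and 3 can be summed over the coordinates of $\mathbf r_t$.

Let $\Pi$ be the orthogonal projection onto $\mathcal H_0=\{A_1,\dots,A_Q\}^\perp$. Define
$$\theta=(\Pi\Sigma\Pi+\lambda)^{-1}\Pi\Lambda,\qquad\gamma=\langle\Lambda,\theta\rangle,\qquad\sigma^2=\langle\Sigma\theta,\theta\rangle+\lambda,\qquad J_\lambda=\gamma^2/\sigma^2.$$
Then
$$\gamma=\max_{x\in\mathcal H_0}\{2\langle\Lambda,x\rangle-\langle\Sigma x,x\rangle-\lambda\|x\|^2\}=\langle\Sigma\theta,\theta\rangle+\lambda\|\theta\|^2.$$
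Finitely supported vectors are dense in $\mathcal H_0$, because it is closed and has finite codimension. So the supremum without the term $\lambda\|x\|^2$ equals $I$. It follows that $\gamma\uparrow I$ as $\lambda\downarrow0$, and that $\gamma>0$ whenever $I>0$. Moreover,
$$\frac{\gamma^2}{\gamma+\lambda}\le J_\lambda\le I,$$
where the upper bound comes from taking $x=\gamma\theta/\sigma^2$. Together with Theorem 1, this proves the assertions about $J_\lambda$ in Theorem 2.

**Proposition 4.** In probability,
$$\hat\theta\to\theta,\qquad\hat\sigma^2\to\sigma^2,\qquad s_q(n)\langle A_q,\hat\theta\rangle\to0\quad(1\le q\le Q).$$

*Proof.* For large $n$ we have $T\le k_0$. Padding by zeros changes the $\Psi_t$ by vectors whose norms sum to at most $\sum_i2i\,2^{-i}=4$. Thus
$$\Delta_j=\sum_qZ_{q,j}A_q+R_j,\qquad\sum_j\|R_j-[\mathbf r]_j\|\le Cb^{-1/2}.$$
By Lemma 3(b),
$$\frac{\omega_q}{z_q}\Big\|\frac1N\sum_jZ_{q,j}R_j\Big\|=O_P(\eta_n).$$
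By Lemma 3(c), polarization and dominated convergence over coordinates, $\hat\Sigma:=N^{-1}\sum_jR_j\otimes R_j\to\Sigma$ in operator norm, in probability. The ergodic theorem gives $\hat\Lambda\to\Lambda$.

*Step 1: remove linear dependence.* Let $\mathcal J$ be the set of $q$ with $A_q\notin\operatorname{span}(A_1,\dots,A_{q-1})$. For $k\notin\mathcal J$, write $A_k=\sum_{q\in\mathcal J,\,q<k}c_{qk}A_q$. Then
$$\Delta_j=\sum_{q\in\mathcal J}z_qF_{q,j}A_q+R_j,\qquad F_{q,j}=\frac1{z_q}\Big(Z_{q,j}+\sum_{k>q,\ k\notin\mathcal J}c_{qk}Z_{k,j}\Big).$$
By the last relation in (9), the preceding estimates carry over to the $F_{q,j}$. With $\Gamma_{qk}=N^{-1}\sum_jF_{q,j}F_{k,j}$, we get
$$\Gamma_{qq}\to1,\qquad\Gamma_{qk}=O_P(\kappa^{|k-q|/2}),\qquad\omega_q\Big\|\frac1N\sum_jF_{q,j}R_j\Big\|=O_P(\eta_n).\tag{13}$$
Let $\Omega=\operatorname{diag}(\omega_q)$. Since $\omega_q/\omega_k\asymp\kappa^{(q-k)/2}$, the entries of $\Omega\Gamma\Omega^{-1}$ are $O_P(1)$ above the diagonal, $1+o_P(1)$ on it, and $o_P(1)$ below it. Its determinant tends to 1, so its inverse is $O_P(1)$.

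*Step 2: cancel the long memory.* The identity $\langle\hat V\hat\theta,\hat\theta\rangle+\lambda\|\hat\theta\|^2=\langle\hat\Lambda,\hat\theta\rangle$ shows that $\|\hat\theta\|$ and $\langle\hat V\hat\theta,\hat\theta\rangle$ are bounded. For $q\in\mathcal J$ put
$$x_q=z_q\langle A_q,\hat\theta\rangle,\qquad y_q=\frac1N\sum_jF_{q,j}\langle R_j,\hat\theta\rangle.$$
The equation $(\hat V+\lambda)\hat\theta=\hat\Lambda$ reads
$$\sum_{q\in\mathcal J}z_q(\Gamma x+y)_qA_q+\frac1N\sum_j\langle\Delta_j,\hat\theta\rangle R_j+\lambda\hat\theta=\hat\Lambda.\tag{14}$$
The second sum is $O_P(1)$ by the Cauchy–Schwarz inequality. The vectors $A_q$, $q\in\mathcal J$, are fixed and linearly independent, so $(\Gamma x+y)_q=O_P(1/z_q)$. By (9) and (13), $\Omega\Gamma x=O_P(\eta_n)$. Step 1 then yields $\Omega x=O_P(\eta_n)$, that is,
$$s_q(T)\langle A_q,\hat\theta\rangle=O_P(\eta_n).$$
This extends to indices outside $\mathcal J$, because $s_k\le s_q$ for $k>q$. Finally, $s_q^2$ is regularly varying with index less than 1, so $s_q(n)/s_q(T)=O(\sqrt{\log\log n})$. This proves the third assertion.

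*Step 3: identify the limit.* By Step 2, $\hat\theta-\Pi\hat\theta\to0$ and
$$\frac1N\sum_j\langle\Delta_j-R_j,\hat\theta\rangle^2=x^\top\Gamma x\to0.$$
Applying $\Pi$ to (14) gives $(\Pi\Sigma\Pi+\lambda)\Pi\hat\theta=\Pi\Lambda+o_P(1)$. Hence $\hat\theta\to\theta$. Also $\langle\hat V\hat\theta,\hat\theta\rangle=\langle\hat\Sigma\hat\theta,\hat\theta\rangle+o_P(1)\to\langle\Sigma\theta,\theta\rangle$. ∎

## 6. Proof of Theorem 2

Write $\sum^{(k)}$ for the sum over $\min(k,k_0)<t\le\max(k,k_0)$. Define the stationary sequence
$$U_t^\circ=\langle\theta,\mathbf r_t\rangle+\sqrt\lambda\,\varepsilon_t.$$
Its partial sums satisfy Donsker's theorem with variance $\sigma^2$. Indeed, finite-dimensional convergence follows from Lemma 2(b) after truncating $\theta$ to finitely many coordinates. Tightness follows from the fourth moment bound. The maximal inequality on dyadic ranges also gives, for $R,m\ge1$,
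$$\Big\|\sup_{|k-k_0|\ge Rm}\frac{\sqrt m\,|\sum^{(k)}U_t^\circ|}{|k-k_0|}\Big\|_4\le CR^{-1/2}.\tag{15}$$

**Lemma 5.** We can write
$$U_t=\mu_n+d_n1\{t>k_0\}+U^\circ_t+\mathrm{rem}_t,\qquad d_n=h(\gamma+o_P(1)),$$
where $\mu_n$ and $d_n$ do not depend on $t$. Whenever $m\to\infty$, $m\le n$ and $mh^2=O(1)$,
$$\max_{0\le k\le n}\frac{\sqrt m\,|\sum^{(k)}\mathrm{rem}_t|}{m+|k-k_0|}\to0\quad\text{in probability}.\tag{16}$$

*Proof.* Let $\Psi_t^h=\Psi(Y_t+h,Y_{t-1}+h,\dots)$. The vector $\Psi_t$ equals $\Psi^0_t$ for $t\le k_0$ and $\Psi^h_t$ for $t>k_0$, up to boundary errors whose norms have bounded sum. Moreover, $\Psi_t^h-\Psi_t^0=h\dot\Psi_t^0+O(h^2)$ uniformly.

Put $\mu_n=\langle\hat\theta,E\Psi^0_0\rangle$ and $d_n=h\langle\hat\theta,\Lambda\rangle$. By (12), apart from the boundary errors,
$$\mathrm{rem}_t=\sum_q\langle A_q,\hat\theta\rangle H_q(\xi_t)+\langle\hat\theta-\theta,\mathbf r_t\rangle+1\{t>k_0\}\big(h\langle\hat\theta,\dot\Psi_t^0-\Lambda\rangle+O(h^2)\big).$$
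We bound the contribution of each term to (16).

A sum of $x\le n$ consecutive values of $H_q(\xi_t)$ has $L^4$ norm at most $Cs_q(n)\sqrt x$, by hypercontractivity. Apply the maximal inequality on the ranges $|k-k_0|\le2^im$, $i\ge0$. The first term then contributes $O_P(\sum_qs_q(n)|\langle A_q,\hat\theta\rangle|)$. In the same way, the second contributes $O_P(\|\hat\theta-\theta\|)$. Both vanish by Proposition 4.

For the third term, the ergodic theorem and stationarity give
$$\sup_{k>k_0}\frac{\|\sum^{(k)}(\dot\Psi_t^0-\Lambda)\|}{m+k-k_0}\to0$$
in probability, and $\sqrt m\,|h|=O(1)$. The remaining errors contribute $O(\sqrt m\,h^2+m^{-1/2})$. ∎

Part (a) of Theorem 2 follows from Lemma 5 with $m=n$, Donsker's theorem for $U^\circ_t$, and $\hat\sigma\to\sigma$.

For part (b), take $m=1/(J_\lambda h^2)$, so that $m\to\infty$ and $m=o(n)$. By (16) and Donsker's theorem,
$$\max_k\Big|\sum_{t\le k}(U^\circ_t+\mathrm{rem}_t)\Big|=o_P(n|h|).$$
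Therefore, uniformly in $s=k/n$,
$$\frac1{nh\gamma}\sum_{t\le k}(U_t-\bar U)=-\min\{s(1-\tau),\tau(1-s)\}+o_P(1).$$
Hence $W_n\to\infty$ and $\tilde k/n\to\tau$. It follows that $\hat\mu_1=\mu_n+o_P(|h|)$ and $\hat\mu_2=\mu_n+d_n+o_P(|h|)$. In particular, $\hat m/m\to1$.

With $u=(k-k_0)/m$, we now have
$$M(k)-M(k_0)=-(1+o_P(1))\frac{|u|}2-(1+o_P(1))\frac{\operatorname{sgn}(uh)}{\sigma\sqrt m}\sum\nolimits^{(k)}(U^\circ_t+\mathrm{rem}_t),$$
where the $o_P(1)$ terms are uniform in $k$. By Donsker's theorem and (16), this process converges weakly on compact sets to $B(u)-|u|/2$.

By (15) and (16), for every $\epsilon>0$ there is an $R$ such that, for large $n$, with probability at least $1-\epsilon$,
$$M(k)-M(k_0)\le-|u|/4\qquad\text{for all }|u|\ge R.$$
This confines the maximizer to a compact set and controls the tails of both sums defining $k^*$. The limit process has an almost surely unique maximizer. The continuous mapping theorem gives both limit laws. ∎

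## 7. Proof of Theorem 3

For lower bounds we may reveal $G$, $\rho$, $h$ and the whole sequence $(X_t)_{t\in\mathbb Z}$.

By (A), $(1-e^{ix})f(x)$ has an absolutely convergent Fourier series. So $f$ is continuous away from $0$, and $(1-\cos x)f(x)$ is bounded. By (B), $1/f$ is continuous on the circle and vanishes at $0$.

Let $e_t^*=e^{itx}/f\in\mathfrak H$, and let $\xi_t^*$ be the corresponding Gaussian variable. Then $E\xi^*_s\xi_t=1\{s=t\}$. The covariance matrix $K$ of $\xi^*$ is the bounded Toeplitz operator with symbol $1/f$. For finite $E\subset\mathbb Z$, the vectors $e^*_t$, $t\in E$, span the orthogonal complement of $\{e_t:t\notin E\}$. Consequently, given $(\xi_t)_{t\notin E}$, the vector $\xi_E$ is Gaussian with precision matrix $K_E$ and mean $\xi_E-K_E^{-1}\xi_E^*$.

Steps 1–4 prove part (a).

### Step 1: the score

Write $v_t=v(\xi_t)$, and let $I_0$ be the right side of (2). Define
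$$S_t=v_t\xi_t^*-v'(\xi_t)=\delta(v_te_t^*).$$
For intervals $E$ with $|E|\to\infty$,
$$\frac{v_E^\top K_Ev_E}{|E|}\to\frac1{2\pi}\int\frac{f_v}f\quad\text{in }L^1.\tag{17}$$
To prove this, approximate $1/f$ uniformly by trigonometric polynomials and use the ergodic theorem. The mean of $v_t$ contributes nothing, because $1/f$ vanishes at $0$.

The variance formula for a divergence gives
$$\operatorname{Var}\sum_{t\in E}S_t=\mathbb E\,v_E^\top K_Ev_E+|E|\,\mathbb E\,v'(\xi_0)^2=(I_0+o(1))|E|.\tag{18}$$
(In this section $\mathbb E$ denotes expectation.)

We next approximate $S_t$ by short functions. Given $\epsilon>0$, there is a real even trigonometric polynomial $P(x)=\sum_jp_je^{ijx}$ with
$$P(0)=0,\qquad\sup f\,|1/f-P|^2\le\epsilon^2.$$
Indeed, first multiply $1/f$ by a continuous cutoff that vanishes near $0$. The resulting error is small because $1/f$ is small there. Then divide by $1-\cos x$, approximate uniformly, and multiply back.

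Put $\tilde e_t=\sum_jp_je_{t+j}$ and
$$S_t^\epsilon=\delta(v_t\tilde e_t)=v_t\sum_jp_j\xi_{t+j}-v'(\xi_t)\sum_jp_j\rho(j).$$
Since $\sum p_j=0$, Gaussian integration by parts gives $a_{S^\epsilon}\equiv0$. So $S^\epsilon$ is short, up to a time shift.

The Gram matrix of the vectors $e^*_t-\tilde e_t$ is at most $\epsilon^2$ times the identity. By Schur's product theorem, so is its entrywise product with $(\rho(s-t))$. The inequality $\mathbb E(\delta u)^2\le\mathbb E\|u\|^2+\mathbb E\|\nabla u\|^2$ therefore gives
$$\Big\|\sum_{t\in E}(S_t-S_t^\epsilon)\Big\|_2^2\le C\epsilon^2|E|.\tag{19}$$
By Lemma 2, (18) and (19), normalized sums of $S_t$ over finitely many disjoint intervals of proportional lengths converge to independent $N(0,I_0)$ variables.

### Step 2: $I=I_0$

Differentiation in $Y_t$ is $v_t$ times differentiation in $\xi_t$. So for $\psi\in\mathcal T$ involving only $y_{-p},\dots,y_0$, integration by parts gives
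$$\Lambda(\psi)=\sum_{t=-p}^0\mathbb E\,\psi S_t,\qquad\mathbb E\,\psi S_t=0\quad\text{for all other }t.$$
Since $G$ is injective, such $\psi$ are dense in $\mathcal L_p$. Thus $\Lambda$ extends continuously to $\mathcal L_p$ by the same formula.

The functionals $A_q$ and $\sigma^2$ are also continuous on $\mathcal L_p$, and the constraints defining $I$ have finite codimension. Hence $I$ is the supremum of $2\Lambda(g)-\sigma^2(g)$ over all short $g$. For such $g$,
$$2\Lambda(g)-\sigma^2(g)=I_0-\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{t=1}^n(g_t-S_t).$$
This is at most $I_0$, and by (19) it comes arbitrarily close to $I_0$. This proves (2).

### Step 3: the likelihood ratio

The map $\phi_h(x)=G^{-1}(G(x)+h)$ is the flow of the vector field $v$. Uniformly in $x$,
$$\phi_h-x=hv+\tfrac12h^2vv'+O(|h|^3),\qquad\log\phi_h'=hv'+\tfrac12h^2vv''+O(|h|^3).$$
Let $E$ be an interval with $|E|h^2=O(1)$. Let $\mathrm{LR}_E$ be the density of the law of $Y-h1_E$ with respect to the law of $Y$. Put $x_t=\phi_h(\xi_t)-\xi_t$. The conditional Gaussian density and a change of variables give
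$$\log\mathrm{LR}_E=-\sum_{t\in E}x_t\xi_t^*-\tfrac12x_E^\top K_Ex_E+\sum_{t\in E}\log\phi_h'(\xi_t).$$
Inserting the expansions, we get
$$\log\mathrm{LR}_E=-h\sum_{t\in E}S_t-\frac{h^2}2\Big(v_E^\top K_Ev_E+\sum_{t\in E}\big[(vv')(\xi_t)\xi_t^*-(vv'')(\xi_t)\big]\Big)+o_P(1).$$
The term in square brackets has mean $\mathbb E\,v'(\xi_0)^2$. By (17) and the ergodic theorem,
$$\log\mathrm{LR}_E=-h\sum_{t\in E}S_t-\tfrac12Ih^2|E|+o_P(1).\tag{20}$$
This holds for either sign of $h$.

If $nh^2\to0$, take $E=(k_0,n]$. Then $\mathrm{LR}_E\to1$ in probability. So the total variation distance between the laws of $(X_1,\dots,X_n)$ with and without the change tends to zero. This proves the claim about tests.

Now let $nh^2\to\infty$ and $m=1/(Ih^2)$. Write $P_k$ for the law with change point $k$. By (20) and Step 1, under $P_k$ the process $u\mapsto dP_{k+\lfloor um\rfloor}/dP_k$ converges to $\mathcal Z$ in finite-dimensional distributions.

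### Step 4: the minimax constant

This step follows the Bayesian method of Ibragimov and Has'minskii [9]. For a probability measure $\pi$, let
$$\mathcal R_R(\pi)=\inf_t\int\min\{(t-u)^2,R\}\,\pi(du).$$
This functional is bounded, weakly continuous and translation invariant. If $\pi$ has finite variance, it increases to that variance as $R\to\infty$.

Put the uniform prior on the points $\lfloor n/2\rfloor+\lfloor j\epsilon m\rfloor$, $|j|\le j_0$. They lie in the range in (3) for large $n$. By Step 3, the Bayes risk converges to
$$\frac1{2j_0+1}\sum_{|j|\le j_0}\mathbb E\,\mathcal R_R(\pi_j),$$
where $\pi_j$ gives mass proportional to $\mathcal Z(u)$ to the points $u=\epsilon(i-j)$, $|i|\le j_0$.

Let $j_0\to\infty$, then $\epsilon\to0$, then $R\to\infty$. Almost surely, $\mathcal Z$ is continuous and decays exponentially. So the left side of (3) is at least
$$\mathbb E\,\frac{\int(u-u^*)^2\mathcal Z(u)\,du}{\int\mathcal Z}.$$
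By the Cameron–Martin formula, under the measure $\mathcal Z(u)\,dP$ the process $\mathcal Z(u+\cdot)/\mathcal Z(u)$ has the original law of $\mathcal Z$. Hence, for each $u$,
$$\mathbb E\,\frac{(u-u^*)^2\mathcal Z(u)}{\int\mathcal Z}=\mathbb E\,\frac{(u^*)^2\mathcal Z(-u)}{\int\mathcal Z}.$$
Integrating over $u$ shows that the lower bound equals $\mathbb E(u^*)^2=16\zeta(3)$.

For the upper bound, note that Theorem 2 holds along every subsequence on which $k_0/n$ converges in $(0,1)$. So the maximal truncated risk of $k^*$ converges to $\mathbb E\min\{(Iu^*/J_\lambda)^2,R\}$. Since $J_\lambda\to I$ as $\lambda\downarrow0$, this proves (3).

### Step 5: the Gaussian case

We may take $G(x)=x$. A shift by $h$ on an interval $E$ of large length $m$ has Kullback–Leibler divergence
$$\frac{h^2}2\mathbf 1^\top K_E\mathbf 1\le Ch^2\int_{-\pi}^\pi\frac{\min(m^2,x^{-2})}{f(x)}\,dx\le\frac{Ch^2}{\rho(m)},$$
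by (B) and Karamata's theorem.

For $E=(k_0,n]$, this tends to zero when $h^2/\rho(n)\to0$, which proves the claim about tests. For $m=m_n$, it stays bounded. So $P_k$ and $P_{k+m_n}$ cannot be distinguished with vanishing error probabilities. An estimator with error $o_P(m_n)$ under both would distinguish them. This proves part (b). ∎
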